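\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}

\def\g{\mathfrak{g}}
\def\sl{\mathfrak{sl}}
\def\1{\mathbf{1}}
\def\l{\lambda}
\def\a{\alpha}
\def\k{\Bbbk}
\def\la{\langle}
\def\ra{\rangle}
\def\E{\mathsf{E}}
\def\F{\mathsf{F}}
\def\T{\mathsf{T}}
\def\A{\mathsf{A}}
\def\B{\mathsf{B}}
\def\K{\mathcal{K}}
\def\U{\dot{\mathcal{U}}}
\def\Z{\mathbb{Z}}
\def\p{\partial}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\setcounter{tocdepth}{1}
\title{Rigidity without transients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cautis showed that a $(\g,\theta)$ action carries an action of a quiver Hecke algebra modulo certain ``transient'' maps, and an exact action if $\g=\sl_n$. We prove, in characteristic zero, that the action is exact in all types $A$, $D$, $E$. We also remove his condition on the shape of the set of weights, which in types $D$ and $E$ admits only minuscule weights. Under his original conditions we confirm the expectation that transients are unnecessary for every tree, and we show that for cycles they cannot be avoided.
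\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A categorical action of a Kac--Moody algebra $\g$ has two layers. The first consists of functors $\E_i,\F_i$ and isomorphisms lifting the relations of $U_q(\g)$. The second, due to Chuang--Rouquier \cite{CR}, Rouquier \cite{R} and Khovanov--Lauda \cite{KL}, is an action of quiver Hecke (KLR) algebras on products of the $\E_i$. In geometry the first layer is often visible while the second is not.

For $\sl_2$, Cautis, Kamnitzer and Licata \cite{CKL1} recovered the second layer from the first together with a deformation. Cautis \cite{C1} abstracted the deformation to a family $\theta$ of degree two endomorphisms of the identity functors, and treated all simply laced $\g$. His main theorem has two limitations.
\begin{itemize}
\item Unless $\g=\sl_n$, the KLR relations are obtained only modulo transient maps. He writes in \cite[Section 12]{C1} that he expects exact relations when the Dynkin diagram $\Gamma$ is a tree, and possibly beyond.
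\item The nonzero weights must satisfy a closure property, condition (viii) below. It fails already for the adjoint representation of $\sl_4$. If $\Gamma$ contains $D_4$ it forces all weights to be minuscule or zero (Lemma \ref{lem:D4}).
\end{itemize}
We know of no later work that removes either limitation.

\subsection{Main results}

The ground field $\k$ has characteristic zero. A $(\g,\theta)$ action means conditions (i)--(vi) of section \ref{sec:def}, so (viii) is not assumed.

\begin{Theorem}\label{thm:main}
If $\g$ is of type $A$, $D$ or $E$, then every $(\g,\theta)$ action carries an action of the quiver Hecke algebra $R_Q$. All relations hold exactly.
\end{Theorem}

Combining this with \cite[Theorem 1.1]{CLa} gives the following.

\begin{Corollary}\label{cor:main}
Every $(\g,\theta)$ action of type $A$, $D$ or $E$ extends to a 2-representation of the Khovanov--Lauda 2-category $\U_Q(\g)$.
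\end{Corollary}

The second theorem answers the question from \cite{C1} in the setting where it was asked.

\begin{Theorem}\label{thm:other}
Consider $(\g,\theta)$ actions which also satisfy the remaining conditions of \cite{C1}.
\begin{enumerate}
\item If $\Gamma$ is a tree, every such action carries an exact action of $R_Q$.
\item If $\Gamma$ is a cycle of length at least $5$, there is such an action which carries no action of $R_Q$, for any choice of scalars $Q$.
\end{enumerate}
\end{Theorem}

\begin{Remark}
We use the condition on $\theta$ in the second of the two forms given in \cite{C1}. The first form is too weak (Remark \ref{rem:fold}). Our proofs do not use the results of \cite{C1}. They do not cover positive characteristic, which is allowed there. We also do not decide the case of trees of infinite type without (viii).
\end{Remark}

As in \cite{CKL1,C1}, the dot on $\E_i$ is the difference of two copies of $\theta$. The new point is to choose $\theta$ equivariantly for an action of the Weyl group on the spaces $\End^2(\1_\l)$. We then ask that $\theta(h)$ commute with the root vector for $\a$ whenever $h\perp\a$. For simple roots and sums of two simple roots, this is the algebraic form of the deformation axioms of Cautis--Kamnitzer \cite{CK}. Imposed for all roots at once, it can be solved one Weyl orbit at a time.

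\subsection{Applications}

The geometric actions of \cite{CKL2} on coherent sheaves on Nakajima quiver varieties satisfy (i)--(vi); see \cite[Section 14.2]{C1}. By Corollary \ref{cor:main} they are 2-representations for every quiver of type $A$, $D$ or $E$ and every highest weight, as conjectured in \cite{CKL2}. In types $D$ and $E$, condition (viii) had restricted \cite{C1} to minuscule highest weights.

\section{$(\g,\theta)$ actions}

\subsection{Notation}

Let $\Gamma$ be a connected simply laced diagram with vertex set $I$. We write $i\sim j$ for adjacent vertices. Let $Y$ be the root lattice, $Y_\k=Y\otimes\k$, and $W$ the Weyl group. For a weight $\l$ put $\l_i=\la\l,\a_i\ra$. We write $\Hom^d(\A,\B)=\Hom(\A,\B\la d\ra)$ and
$$Z_\l=\End^2(\1_\l).$$
Inside a formula, $I$ denotes an identity 2-morphism. Grading shifts are omitted when the degrees determine them.

\subsection{Definition of $(\g,\theta)$ actions}\label{sec:def}

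Let $\K$ be a graded, additive, $\k$-linear, idempotent complete 2-category whose objects are the weights. Suppose we are given 1-morphisms $\E_i\1_\l=\1_{\l+\a_i}\E_i$ and $\F_i\1_{\l+\a_i}=\1_\l\F_i$, and linear maps $Y_\k\to Z_\l$. Let $P=\{\l:\1_\l\ne0\}$. The conditions are as follows.
\begin{itemize}
\item[(i)] Each $\Hom^d$ is finite dimensional. For $\l\in P$, $\End^d(\1_\l)$ is zero if $d<0$ and is $\k$ if $d=0$.
\item[(ii)] $\E_i\1_\l$ has right adjoint $\1_\l\F_i\la\l_i+1\ra$ and left adjoint $\1_\l\F_i\la-\l_i-1\ra$.
\item[(iii)] $\E_i\F_i\1_\l\cong\F_i\E_i\1_\l\oplus_{[\l_i]}\1_\l$ if $\l_i\ge0$, and $\F_i\E_i\1_\l\cong\E_i\F_i\1_\l\oplus_{[-\l_i]}\1_\l$ if $\l_i\le0$.
\item[(iv)] $\F_j\E_i\cong\E_i\F_j$ if $i\ne j$.
\item[(v)] $\E_i\E_i\cong\E_i^{(2)}\la1\ra\oplus\E_i^{(2)}\la-1\ra$ for some $\E_i^{(2)}$. If $\E_i\1_\l\E_i\ne0$, then $\theta\in Y_\k$, placed in the middle, induces a nonzero degree zero map between the two summands if and only if $\la\theta,\a_i\ra\ne0$.
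\item[(vi)] Every $\a_i$-string in $P$ is finite.
\end{itemize}
In \cite{C1} one also requires finiteness of the $(\a_i+\a_j)$-strings for $i\sim j$, a condition (vii) which is empty unless $\Gamma$ contains a triangle or a square, and
\begin{itemize}
\item[(viii)] if $i\ne j$ and $\l+\a_i,\l+\a_j\in P$, then $\l,\l+\a_i+\a_j\in P$.
\end{itemize}
Cosets of $Y$ do not interact, so we assume that $P$ lies in one coset.

\begin{Remark}\label{rem:fold}
Condition (v) is the version from \cite[Section 13]{C1}. The version in \cite[Section 2]{C1} only prescribes the rank of $\theta$ on $\E_i\1_\l\F_i$ or $\F_i\1_\l\E_i$, and this does not suffice. Take the $\sl_2$ action on modules over $H^*(\mathrm{Gr}(k,4))$. Keep the weights $\l\le0$ and reflect them, so that $\E\1_\l:=\F\1_{-\l}$ for $\l\ge0$. The rank condition and (i)--(iv) survive. But $\E\E\1_{-2}$ is now the old $\F\E\1_{-2}$. This contains the indecomposable bimodule $H^*(\mathbb P^3)\otimes H^*(\mathbb P^3)$ exactly once, so no nilHecke algebra acts.
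\end{Remark}

\subsection{The quiver Hecke algebra action}

An action of $R_Q$, for scalars $Q=(t_{ij})$ in $\k^\times$, consists of $X_i\in\End^2(\E_i)$ and $T_{ij}\in\Hom^{-\la\a_i,\a_j\ra}(\E_i\E_j,\E_j\E_i)$ with the following relations.
\begin{itemize}
\item $T_{ij}(X_iI)-(IX_i)T_{ij}=\delta_{ij}=(X_jI)T_{ij}-T_{ij}(IX_j)$.
\item $T_{ji}T_{ij}$ is $0$ if $i=j$, is $t_{ij}(X_iI)+t_{ji}(IX_j)$ if $i\sim j$, and is $t_{ij}=t_{ji}$ otherwise.
\item (Braid relations.) The difference $(T_{jk}I)(IT_{ik})(T_{ij}I)-(IT_{ij})(T_{ik}I)(IT_{jk})$ is $t_{ij}$ if $i=k\sim j$, and is $0$ otherwise.
\end{itemize}
For a tree all choices of $Q$ differ by rescaling. We orient $\Gamma$ and take $t_{ij}=1=-t_{ji}$ for $i\to j$, and $t_{ij}=1$ for non-adjacent vertices.

\subsection{Outline of proof}

Until section \ref{sec:beyond}, $\Gamma$ is of finite type. All bounds on $\Hom$ spaces come from the appendix.
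\begin{itemize}
\item Step \#0. Define the crossings, and learn how to move elements of $Z_\l$ across $\E_i$.
\item Step \#1. Decide when the nilHecke relation can be solved at the next weight of a string.
\item Step \#2. Reduce the theorem to finding elements $\theta_i(\l)\in Z_\l$ with four properties.
\item Step \#3. Find such elements in rank at most two.
\item Step \#4. Deduce, using Rickard complexes, that $W$ acts on $\bigsqcup_\l Z_\l$.
\item Step \#5. Find such elements in higher rank by induction over $W$-orbits.
\end{itemize}

\section{Step \#0 -- Preliminaries}

We call $i$ a \emph{descent} at $\l$ if $\l_i>0$, and an \emph{ascent} if $\l_i<0$. We call $i$ \emph{visible} at $\l$ if $\l\pm\a_i\in P$. An \emph{edge} is a pair $(\l,\l+\a_i)$ in $P$.

An element $\phi\in Z_\l$ acts on any composite passing through $\l$. Elements of $Z_\l$ and $Z_{\l+\a_i}$ \emph{match} if they act equally on $\E_i\1_\l$, or equivalently on its adjoint. The axioms are preserved by $\E_i\leftrightarrow\F_i$, $\l\leftrightarrow-\l$. Applying this symmetry and taking mates turns any statement into its \emph{dual}.

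\begin{Lemma}\label{lem:cancel}
\begin{enumerate}
\item Let $0\le n\le\l_i$. Then $\F_i^n$ can be cancelled on the left of a 2-morphism with left weight $\l$, and $\E_i^n$ on the right of one with right weight $\l$.
\item $P$ is finite and $W$-stable. It contains the weights of $V(\Lambda)$ for each dominant $\Lambda\in P$.
\item For $i\ne j$, $\F_j\E_i^n\cong\E_i^n\F_j$ is nonzero if and only if the $2n+2$ weights occurring in the two words lie in $P$.
\item If $\l_i\ge0$ and the source or target of $f\ne0$ has the form $\A\E_i\1_\l$, then $f\E_i\ne0$.
\end{enumerate}
\end{Lemma}
\begin{proof}
By (iii), $\E_i^n\F_i^n\1_\l$ contains a shift of $\1_\l$. This gives (1), and shows that $P$ contains the string from $\l$ to $s_i\l$. If a weight of $V(\Lambda)$ were missing from $P$, a highest such weight $\l$ would be dominant, with some $\l+\a_i\in P$. This contradicts (1). An infinite $P$ would therefore be a whole coset, contradicting (vi).

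For (3), let $\E_i^n$ start at $i$-weight $m$ in the first word, and so at $m$ or $m+1$ in the second. By (1) and its dual, it can be cancelled in the first word if $m\ge-n$ and in the second if $m<-n$. The same argument shows that an edge gives a nonzero $\F_j$.

For (4), suppose $f\E_i=0$. Then $f\E_i\F_i=0$, so $f\F_i\E_i=0$ by (iii). As $\F_i$ is a summand of $\F_i\E_i\F_i$, we get $f\F_i=0$. Hence the mate of $f$ vanishes.
\end{proof}

\subsection{Derivatives}

The space $\End^{-2}(\E_i\E_i)$ is spanned by the map $T=T_{ii}$ that identifies the two summands in (v). Let $i$ be visible at $\l$ and write $\phi\in Z_\l$ as a $2\times2$ matrix on $\E_i\1_\l\E_i$. Then
\begin{equation}\label{eq:trace}
T\phi T=(\p_i\phi)\,T,\qquad T\phi+\phi T=\p_i\phi+T\tr\phi .
\end{equation}
Here $\p_i\phi\in\k$ is the corner entry, and the matrix trace $\tr\phi\in\End^2(\E_i^{(2)})$ acts diagonally. We call $\phi$ \emph{$i$-null} if $\p_i\phi=0$ or $i$ is not visible. The transient maps of \cite{C1} are those which are null for every $i$. As the Cartan matrix is invertible, (v) gives:
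\begin{equation}\label{eq:indep}
\text{the functionals $\p_i$, for $i$ visible at $\l$, are linearly independent on $Z_\l$.}
\end{equation}
An element that matches some element along an $i$-edge is $i$-null, since $T^2=0$.

More generally, let $\A$ be an identity or $\E_j$ with $j\ne i$. For $x\in\End^2(\A\E_i)$ define $\p_ix\in\k$ by $(IT)(xI)(IT)=(\p_ix)(IT)$ on $\A\E_i\E_i$. If this 1-morphism is zero, the condition $\p_ix=0$ is understood to be empty. Dually we have left derivatives $\p_i'$ on $\End^2(\E_i\A)$.

\begin{Lemma}\label{lem:descend}
Let $i$ be a descent at $\l$. Then $x\in\End^2(\A\1_\l\E_i)$ has the form $x_0I$ if and only if $\p_ix=0$, and $x_0$ is unique. In particular, an $i$-null element of $Z_{\l-\a_i}$ matches a unique element of $Z_\l$.
\end{Lemma}
\begin{proof}
Adjunction and (iii) give
$$\End^2(\A\E_i)\cong\bigoplus_{0\le r<\l_i}\End^{2-2r}(\A)\ \oplus\ \End^{2-2\l_i}(\A\F_i).$$
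So $\End^2(\A)$ has codimension at most one. If the codimension is one then $\A\E_i\E_i\ne0$. For $\l_i\ge2$ this is Lemma \ref{lem:cancel}(1). For $\l_i=1$ it holds because $\F_i\1_{\l+\a_i}$ is a summand of $\E_i^2\F_i^3$. In that case $\p_i$ kills $\End^2(\A)$, and is nonzero by \eqref{eq:indep}.
\end{proof}

We call the passage from $Z_{\l-\a_i}$ to $Z_\l$, and its dual, \emph{transport}.

\subsection{Crossings}

Let $i\ne j$. A \emph{square} has a bottom $b$, a top $t=b+\a_i+\a_j$, and two \emph{paths} $\E_i\E_j\1_b$ and $\E_j\E_i\1_b$. It is \emph{full} if its four weights lie in $P$. Let $T_{ij}$ be the mate of an isomorphism (iv). It spans its $\Hom$ space, both of its mates are isomorphisms, and it is nonzero exactly when the square is full. If $i\not\sim j$ it is invertible, by Corollary \ref{cor:hom}.

For $i\sim j$ we write $\rho$ for the double crossing on either path. We put $r_i=\p_i\rho$ if $\E_j\E_i\E_i\ne0$, and $r_i'=\p_i'\rho$ if $\E_i\E_i\E_j\ne0$. Since $t_i=b_i+1$, Lemma \ref{lem:cancel}(4) and its dual show that for a full square at least one of $r_i,r_i'$ is defined.

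\begin{Lemma}\label{lem:cross}
\begin{enumerate}
\item Let $C=(T_{ij}I)(IT_{ij})$. If $i$ is visible at both ends of a $j$-edge, then $C(T_{ii}I)=c\,(IT_{ii})C\ne0$ for some scalar $c$. Otherwise both composites vanish. The same holds for the reverse crossings. If $\phi$ at the top of the edge matches $\phi'$ at the bottom, then $\p_i\phi=c\,\p_i\phi'$.
\item Let $i\sim j$. The scalars $r_i,r_i'$ are nonzero when defined. The projections of $\E_i\E_j\E_i\cong\E_j\E_i^{(2)}\oplus\E_i^{(2)}\E_j$ onto its nonzero summands are
$$e=r_i^{-1}(T_{ji}I)(IT_{ii})(T_{ij}I),\qquad e'=r_i'^{-1}(IT_{ij})(T_{ii}I)(IT_{ji}).$$
Here $r_i$ belongs to the upper square and $r_i'$ to the lower one.
\end{enumerate}
\end{Lemma}
\begin{proof}
(1) The mate of $C$ is an isomorphism $\E_j\F_i\F_i\to\F_i\F_i\E_j$. The two composites correspond to the mates of $T_{ii}$ acting on its source and target. These lie in a space of dimension at most one, and are nonzero exactly when $\F_i\F_i\E_j\ne0$. For the last claim, compute $CT\phi T$ in two ways.

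(2) Suppose $\E_j\E_i\E_i\ne0$, with middle weight $b$ between the two $\E_i$. The Serre isomorphism (Corollary \ref{cor:hom}) shows that the upper square is full. We claim that $\iota=(T_{ji}I)(IT_{ii})\ne0$. If $\iota=0$, then \eqref{eq:trace} with $\p_i\phi\ne0$ gives $T_{ji}I=0$. For $b_i\ge0$ this contradicts Lemma \ref{lem:cancel}(4). For $b_i<0$ the counit $\F_i\E_i\1_b\to\1_b$ is split surjective, so the mate of $T_{ji}I$ is a split surjection onto $\E_j\1_b\E_i\ne0$. This is again a contradiction.

In the same way $\pi=(IT_{ii})(T_{ij}I)\ne0$. Both maps lie in one-dimensional spaces. So, up to scalars, they are given by the inclusion of and the projection onto $\E_j\E_i^{(2)}$. Hence $\pi\iota=r_i(IT_{ii})$ is nonzero and $e$ is the projection. The claim for $e'$ is dual.
\end{proof}

Similarly, the isomorphism $\F_j\E_i\E_i\cong\E_i\E_i\F_j$ carries $T_{ii}$ to a multiple of $T_{ii}$. It therefore identifies the traces of matching elements.

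\section{Step \#1 -- The nilHecke relation}

Fix $i$ and omit it from the notation. On $\E\E\E$ put $T_1=TI$ and $T_2=IT$.

\begin{Lemma}\label{lem:braid}
If $\E\E\E\ne0$, then $T_1T_2T_1$ and $T_2T_1T_2$ are nonzero and proportional.
\end{Lemma}
\begin{proof}
The argument follows \cite[Section 4]{C1}. Both maps lie in a space of dimension at most one. Let $m$ be the weight between the last two strands, and choose $\phi$ there with $\p\phi=1$. If $T_2T_1T_2=0$, two applications of \eqref{eq:trace} give $0=T_2T_1T_2\phi=T_2T_1-T_1T_2$. Then $T_1T_2T_1=0$ as well. By symmetry it suffices to show that one of the two is nonzero, and by duality we may assume $m\ge-1$.

The mate of $T_1T_2T_1$ is the composite $\E\E\F\1_m\to\E\F\E\to\F\E\E$ followed by $IT$. Each arrow is a mate of $T$, hence is the split map given by (iii). For $m\ge0$ both are surjective, and we are done.

For $m=-1$ the first arrow is an inclusion and the second a projection, each with complement $\E$. Their composite is invertible unless $\E$ is a summand of $\E\E\F$. In that case (v) would give a summand $\E\la\pm2\ra$ as well. This is impossible, because there are no maps of negative degree between $\E$ and $\E\E\F\1_{-1}$.
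\end{proof}

Rescale so that $w:=T_1T_2T_1=T_2T_1T_2$. Given elements $\theta(\l)\in Z_\l$, call the middle edge of $\E\E\E$ \emph{balanced} if $\p\theta$ takes the same value at its two ends. An edge that is not the middle of a nonzero $\E\E\E$ is balanced by convention. For $i$ visible at $\nu$ put
$$u(\nu)=\tr\theta(\nu)-\theta(\nu-\a)\in\End^2(\E^{(2)}).$$
If $\nu-2\a\in P$, define a functional $\delta$ on $\End^2(\E^{(2)})$ by $w(xI)T_2=\delta(x)w$.

\begin{Lemma}\label{lem:nil}
If $u(\nu)=\theta(\nu+\a)$, then both edges at $\nu$ are balanced. Conversely, suppose that $\nu_i\ge0$ and that the edge $(\nu-\a,\nu)$ is balanced. Then $u(\nu)$ is given by a unique element of $Z_{\nu+\a}$. When $\nu-2\a\in P$, that edge is balanced if and only if $\delta(u(\nu))=0$.
\end{Lemma}
\begin{proof}
The functional $\delta$ kills $Z_{\nu+\a}$, and $\delta(\phi)=\p\phi$ for $\phi\in Z_{\nu-\a}$. For $\phi\in Z_\nu$, equation \eqref{eq:trace} gives
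$$w(\tr\phi)T_2=T_1T_2(T_1\phi+\phi T_1-\p\phi)T_2=T_1\phi w=(\p\phi)w.$$
So $\delta(u(\nu))=\p\theta(\nu)-\p\theta(\nu-\a)$. This and its dual prove the first and last claims.

Now let $n=\nu_i+2\ge2$ and $\l=\nu+\a$. By adjunction and the commutation formula for $\E^{(2)}\F^{(2)}\1_\l$, the codimension of $Z_\l$ in $\End^2(\E^{(2)})$ is $1$ if $n\ge3$, and is $\dim\End^0(\E\1_\l)$ if $n=2$. So it is $1$ if $\nu-2\a\in P$ and $0$ otherwise. In the first case $\delta\ne0$ by \eqref{eq:indep}, so $Z_\l=\ker\delta$.
\end{proof}

\section{Step \#2 -- Reduction to four conditions}

A \emph{solution} on $\Omega\subset P$ is a choice of $\theta_i(\l)\in Z_\l$, for $i\in I$ and $\l\in\Omega$, such that the following hold whenever the weights involved lie in $\Omega$.
\begin{itemize}
\item[(C)] For $j\ne i$, the elements $\theta_i$ match along $j$-edges.
\item[(N)] $\tr\theta_i(\nu)=\theta_i(\nu+\a_i)+\theta_i(\nu-\a_i)$ on $\E_i^{(2)}$.
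\item[(Q)] For $i\sim j$ and each square, put $\phi=\theta_i-\theta_j$ and $q=\phi(b)-\phi(t)$. There is a scalar $s$ such that $q=s\rho$ on both paths.
\item[(R)] $\p_i\theta_i(\l)\ne0$ if $i$ is visible at $\l$.
\end{itemize}
Put $X_i=\theta_i(\l)-\theta_i(\l+\a_i)\in\End^2(\E_i\1_\l)$. Given (C), we have $q=X_i-X_j$.

The next lemma ties (N) to (Q). Let $k\sim j$ and consider $\E_k\E_j\E_k$, with weights $t,\nu,b,b-\a_k$ from left to right. We write $u$ for the elements of Step \#1 formed from $\theta_k$.

\begin{Lemma}\label{lem:key}
Assume that (C) holds on the upper and lower squares and that (Q) holds on the lower square. Let $q=X_k-X_j$ on the upper square. Let $s$ be a scalar, with $sr_k=\p_k\theta_k(b)$ if $r_k$ is defined. Then $(q-s\rho)I$ preserves the decomposition $\E_j\E_k^{(2)}\oplus\E_k^{(2)}\E_j$. It acts on the two summands by $u(b)-\theta_k(t)$ and $u(\nu)-\theta_k(t)$.
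\end{Lemma}
\begin{proof}
Write $\theta$ for $\theta_k(b)$, which equals $\theta_k(\nu)$ on the middle strand. It commutes with the crossings $T_{jk},T_{kj}$ in $e$ and $e'$. Let $[x]$ and $[x]'$ denote $x$ acting on the first and second summand. Composing \eqref{eq:trace} with these crossings gives
$$e\theta+\theta e=s\,\rho I+[\tr\theta_k(b)],\qquad e'\theta+\theta e'=s'I\rho+[\tr\theta_k(\nu)]',$$
where $s'r_k'=\p_k\theta_k(\nu)$. Applying $\p_k'$ to (Q) on the lower square shows that
$$-s'I\rho=\theta_k(b-\a_k)-\theta-X_j .$$
If a summand is zero then so is the corresponding double crossing, and these formulas remain valid. Adding them and using $e+e'=1$, we get
$$\theta-X_j-s\,\rho I=[u(b)]+[u(\nu)]'.$$
Now subtract $\theta_k(t)$.
\end{proof}

\begin{Corollary}\label{cor:N}
If $|I|\ge2$, then (C) and (Q) on $P$ imply (N).
\end{Corollary}
\begin{proof}
Choose $j\sim k$. Applying $\p_k$ to (Q) shows that its scalar is an allowed $s$ in Lemma \ref{lem:key}. So (N) for $k$ holds after composing with $\E_j$ on either side. The $j$-weights at the two ends of $\E_k\E_k$ differ by $2$. Hence $j$ is an ascent at the top or a descent at the bottom, and $\E_j$ can be cancelled.
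\end{proof}

\begin{Proposition}\label{prop:KLR}
A solution on $P$ gives an action of $R_Q$.
\end{Proposition}
\begin{proof}
Using (R), rescale $T_{ii}$ so that $\p_i\theta_i=1$. Then (N) and \eqref{eq:trace} give the relations between $X_i$ and $T_{ii}$. Condition (C) gives those between dots and $T_{ij}$. The braid relation for $iii$ holds because edges are balanced. Those for $iij$ and $jii$ hold because $c=1$ in Lemma \ref{lem:cross}(1).

For $i\not\sim j$ take $T_{ji}=T_{ij}^{-1}$. For $i\sim j$ and a full square, $\p_iq=1$ and $\p_i'q=-1$ whenever these are defined. So $q\ne0$ on some path, and $s\ne0$ in (Q). Rescale one crossing so that $\rho=t_{ij}X_i+t_{ji}X_j$. Then $r_i=t_{ij}=-r_i'$, and $e+e'=1$ is the braid relation for $iji$.

It remains to treat distinct $i,j,k$. On each square we may still multiply $T_{ij}$ and $T_{ji}$ by inverse scalars. After taking mates, the braid relation for $ijk$ says that $T_{jk}$ commutes with the isomorphisms moving $\F_i$ past $\E_j$ and $\E_k$. Both sides vanish unless all eight weights of the cube lie in $P$, so assume that they do.

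Suppose $i$ is adjacent to at most one of $j,k$. Then $i$ is a descent at the top of the cube or an ascent at its bottom. So on one path the double crossing of $j$ and $k$ stays nonzero after composing with $\F_i$. This double crossing is $1$ or $\pm(X_j-X_k)$, so it commutes with $\F_i$. Hence $T_{jk}$ and $T_{kj}$ commute with $\F_i$ up to mutually inverse nonzero scalars, and the relations for $ijk$ and $ikj$ are equivalent. If $i$ is adjacent to both, then $T_{kj}=T_{jk}^{-1}$ and the equivalence is clear. Using the other adjunction, the relations for $jki$ and $kji$ are equivalent too. So the six relations of a cube are equivalent, and can be arranged by rescaling any one face.

Let $\mu$ be the antidominant weight of the coset that is minuscule or zero. Run through the weights $\l>\mu$ in increasing order. Each has a descent $k$, and $\l-\a_k\ge\mu$. Consider the squares and cubes with top $\l$ and bottom $\ge\mu$. Rescale each such square with colours $i,j\ne k$ so that the relations hold on its cube in direction $k$. For a cube not involving $k$, compose its relation with $\F_k$. All crossings commute with $\F_k$, so we obtain the relation of the cube with top $\l-\a_k$, which holds. Now cancel $\F_k$.

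Finally run through the weights $\l\not\ge\mu$ in decreasing order. None of them is dominant, so the dual argument applies.
\end{proof}

\section{Step \#3 -- Rank two}

In this section $I=\{j,k\}$. For rank one, ignore all references to $j$.

\subsection{Two lemmas on squares}

Let $j\sim k$.

\begin{Lemma}\label{lem:outer}
Let $k$ be a descent at the top $t$ of a square. Let $x\in\End^2(\E_k\E_j)$ and $x'\in\End^2(\E_j\E_k)$ satisfy $T_{kj}x=x'T_{kj}$ and $\p_kx'=0$.
\begin{enumerate}
\item If $x=0$ then $x'=0$.
\item Suppose the square is full, $j$ is a descent at $t-\a_k$, and $\p_jx=0$. Then $x$ and $x'$ are given by one element of $Z_t$.
\end{enumerate}
\end{Lemma}
\begin{proof}
We may assume $t-\a_j\in P$, and then the square is full. By Lemma \ref{lem:descend}, $x'=x_0'I$. Also $x=x_0I$, trivially in case (1) and by Lemma \ref{lem:descend} in case (2). The mate of $T_{kj}$ is invertible, so $x_0^*I=Ix_0'$ on $\F_k\1_t\E_j$, where $x_0^*$ is the mate of $x_0$. Cancelling $\F_k$ gives (1).

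For (2), suppose $t-2\a_k\in P$. Then $\F_k\F_k\E_j\ne0$, and on it $x_0^*$ commutes with the crossing of the two $\F_k$. So $\p_kx_0=0$ in all cases, and $x_0$ comes from $Z_t$. Cancelling $\F_k$ shows that $x_0'$ comes from the same element.
\end{proof}

\begin{Lemma}\label{lem:r}
\begin{enumerate}
\item Let a square with top $t$ be full. Suppose that $t+\a_k,t-2\a_k\in P$ and that $j$ is a descent at $t-2\a_k$. Normalize the maps $T_{kk}$ centred at $t$, $t-\a_k$ and $b$ by Lemma \ref{lem:braid} and by $c=1$ in Lemma \ref{lem:cross}(1). Then $r_k=-r_k'$.
\item Let $b_j=b_k=0$ and $b+\a_k\in P$. Take $r_j,r_k$ from the square with bottom $b$, and $r_j',r_k'$ from the square with top $b$. Then $r_kr_j'=r_jr_k'$.
\end{enumerate}
\end{Lemma}
\begin{proof}
(1) Let $D:\E_k\E_k\E_k\E_j\to\E_k\E_k\E_j\E_k$ be the crossing of the last two strands. Write $1=e+e'$ on the last three strands of the target. Since $T_1DT_1=0$, we have
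$$T_1eDT_1T_2+T_1e'DT_1T_2=0.$$
By Lemma \ref{lem:cross}(1), $eD=r_k^{-1}\rho DT_2$. So the first term is $r_k^{-1}T_1\rho Dw=r_k^{-1}r_k'Dw$. Let $\tilde\rho$ and $\tilde r_k'$ belong to the lower square. Then $e'D=\tilde r_k'^{-1}DT_2\tilde\rho$, so the second term is $\tilde r_k'^{-1}Dw\tilde\rho T_2=Dw$. Finally $Dw\ne0$, because $wI\ne0$ and $D$ is split injective on the image of $T_2$. In particular $e\ne0$, so $r_k$ is defined.

(2) Consider the words $\E_j\E_k\E_k\E_j$ and $\E_k\E_j\E_j\E_k$ with middle weight $b$. The first is nonzero by Lemma \ref{lem:cancel}(1). Let $f$ and $g$ be the maps between them that cross the first two strands and the last two strands. We compute $T_{kk}\,g\,T_{jj}\,f\,T_{kk}$.

Factor $f$ and $g$ through $\E_k\E_j\E_k\E_j$. The composite becomes $r_j'\,\pi e'\iota$. Here $\pi,\iota$ are as in the proof of Lemma \ref{lem:cross}, on the first three strands, and $e'$ acts on the last three. The term $\pi(1-e')\iota$ passes through $\E_k\E_k\E_j\E_j$. It vanishes, since both copies of $T_{kk}$ slide onto the first two strands there. So the composite is $r_j'\pi\iota=r_j'r_kT_{kk}$. Factoring through $\E_j\E_k\E_j\E_k$ instead gives $r_jr_k'T_{kk}$.
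\end{proof}

\subsection{Adding one weight}

\begin{Lemma}\label{lem:step}
Let $t\in P$, $t_k\ge2$ and $\mu\le t-2\a_k$. Suppose we have a solution on $\{\l\in P:\mu\le\l<t\}$. Assume one of the following:
\begin{enumerate}
\item the edge $(t-2\a_k,t-\a_k)$ is balanced for $\theta_k$, which is automatic if $\mu\le t-3\a_k$;
\item $t_j>0$ and $\mu\le t-\a_j$.
\end{enumerate}
Then the solution extends to $t$.
\end{Lemma}
\begin{proof}
Put $\nu=t-\a_k$. If $t-\a_j$ is in the given set, then (C) and (N) there give
\begin{equation}\label{eq:u}
u(\nu)=\theta_k(t-\a_j)\quad\text{on }\F_j\1_t\E_k^{(2)}.
\end{equation}
In case (2) this yields $\F_j\,w\,u(\nu)T_2=0$. Cancelling $\F_j$ shows that (1) holds as well.

Define $\theta_k(t)=u(\nu)$ by Lemma \ref{lem:nil}. The element $\theta_j(\nu)$ is $k$-null by (C), and we define $\theta_j(t)$ by transport. Cancelling $\E_k^2$ in \eqref{eq:u} gives (C) for $\theta_k$. Condition (N) for $j$ with top $t$ follows from (N) with top $\nu$ by cancelling $\F_k$.

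Condition (R) at $t$ holds for $k$ because the edge $(\nu,t)$ is balanced. It holds for $j$ by Lemma \ref{lem:cross}(1), since $t\pm\a_j\in P$ implies $\nu\pm\a_j\in P$.

For (Q), Lemma \ref{lem:key} gives $(q-s\rho)I=0$ on $\E_k\E_j\E_k$. As $b_k=t_k-1>0$, we can cancel $\E_k$. The other path follows from Lemma \ref{lem:outer}(1).
\end{proof}

\subsection{Existence}

\begin{Proposition}\label{prop:rank2}
If $|I|\le2$, there is a solution on $P$.
\end{Proposition}
\begin{proof}
Let $\mu$ be the antidominant weight of the coset that is minuscule or zero.

{\bf The first square.} Consider the square with bottom $b=\mu$.

Suppose $j\not\sim k$. By \eqref{eq:indep} we can choose $j$-null elements $\theta_k(\mu)$ and $\theta_k(\mu+\a_k)$ which satisfy (R) and balance their edge. Transport them along $j$, and define $\theta_j$ in the same way. Condition (R) persists by Lemma \ref{lem:cross}(1).

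Suppose $j\sim k$. If the square is not full then $P=W\mu$, and $\theta=0$ is a solution. Otherwise name the vertices so that $\mu_k=0$. Choose a $j$-null $\theta_k(b)$ and a $k$-null $\theta_j(b)$ satisfying (R), with $\p_k\theta_k(b)=r_k$, and with $\p_j\theta_j(b)=-r_j$ if $r_j$ is defined. By Lemma \ref{lem:outer}(2), $\theta_k(b)-\theta_j(b)-\rho$ is given by an element of $Z_t$. Using \eqref{eq:indep}, write this element as $\theta_k(t)-\theta_j(t)$ with $\theta_k(t)$ $j$-null and $\theta_j(t)$ $k$-null. Left derivatives give $\p_k\theta_k(t)=-r_k'$ and $\p_j\theta_j(t)=r_j'$, so (R) holds at $t$.

At $b+\a_k$, define $\theta_j$ by transport from $b$ and $\theta_k$ by transport from $t$. Do the same at $b+\a_j$ with the colours exchanged. Then (C) and (Q) hold. A colour visible at one of these two weights is also visible at the weight from which its element was transported, so (R) holds. All four edges are balanced, by Lemma \ref{lem:r}(1) and its dual.

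{\bf Weights above $\mu$.} Let $\l=\mu+v_j\a_j+v_k\a_k\in P$, where $v_j,v_k\ge0$ are not both $\le1$. After exchanging the colours if necessary, $v_k\ge2$ and $\l_k\ge2$. Lemma \ref{lem:step} then applies. Indeed, if $v_k\ge3$ we are in case (1). If $v_k=2$, then either $v_j\ge1$ and $\l_j>0$, or the edge in question is a balanced edge of the first square. By induction on height we get a solution on $\{\l\ge\mu\}$.

{\bf The other weights.} Add the remaining weights in decreasing order. The dual of Lemma \ref{lem:step}(1) applies to each weight having a coordinate $\le-2$. The only other weight not $\ge\mu$ is the lowest root in type $A_2$.

We treat the dual situation. Thus $t_j=t_k=1$, and we have a solution on all weights below $t$. Define $\theta_k(t)$ by transport along $j$, and $\theta_j(t)$ by transport along $k$. Then (C) holds, (N) follows by cancelling $\F_j$ or $\F_k$, and (R) follows because edges are balanced.

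Let $b=t-\a_j-\a_k$ and $\phi=\theta_k-\theta_j$. Condition (Q) on the square with top $b$ shows that $(\p_k\phi(b),\p_j\phi(b))$ is proportional to $(r_k',r_j')$. By Lemma \ref{lem:r}(2) it equals $s(r_k,r_j)$ for some $s$. By Lemma \ref{lem:outer}(2), $q-s\rho$ is given on both paths by some $z\in Z_t$. By Lemma \ref{lem:key}, $z$ vanishes on $\E_j\E_k^{(2)}$. Cancelling $\E_k^2$ and then $\E_j$ gives $z=0$, which is (Q).
\end{proof}

\section{Step \#4 -- The Weyl group action}

By Propositions \ref{prop:rank2} and \ref{prop:KLR} and \cite[Theorem 1.1]{CLa}, the restriction of $\K$ to any one or two vertices extends to a 2-representation. We therefore have the Rickard complexes $\T_i\1_\l$ in the homotopy category of $\K$. Their terms are $\E_i^{(n-\l_i)}\F_i^{(n)}\1_\l$ if $\l_i\le0$, and $\F_i^{(n+\l_i)}\E_i^{(n)}\1_\l$ if $\l_i\ge0$, for $n\ge0$. The differentials have degree one. We use the following known facts about integrable 2-representations. Isomorphisms are up to shifts.
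\begin{itemize}
\item $\T_i$ is invertible, with inverse its adjoint, and $\T_i\E_i\cong\F_i\T_i$ \cite{CR,R}, \cite[Theorem 1.3]{V}.
\item The $\T_i$ satisfy the braid relations. If $j\ne i$ and $j\not\sim i$, then $\T_i\E_j\cong\E_j\T_i$. If $j\sim i$, then $\T_i\E_j\T_i^{-1}$ is the cone of a crossing between $\E_i\E_j$ and $\E_j\E_i$, and $\T_i\T_j\E_i\cong\E_j\T_i\T_j$ \cite[Sections 5 and 6]{CK}; see also \cite{C2}.
\end{itemize}

By Corollary \ref{cor:hom}, degree one maps between consecutive terms form a space of dimension at most one, in either direction. An invertible complex is indecomposable, so the differentials between nonzero terms are nonzero. Hence $\T_i$ does not depend, up to isomorphism, on the 2-representation used to define it. Each fact above involves at most two vertices, so all of them hold in $\K$.

Conjugation by $\T_i$ defines $s_i:Z_\l\to Z_{s_i\l}$.

\begin{Lemma}\label{lem:W}
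\begin{enumerate}
\item The maps $s_i$ define an action of $W$ on $\bigsqcup_\l Z_\l$.
\item If $\l_i=1$ and $\phi\in Z_\l$ is $i$-null, then $\phi$ matches $s_i\phi$.
\item If $\l_i=0$, then $s_i\phi=\phi-(\p_i\phi)\beta_i$ for some $\beta_i\in Z_\l$ with $\p_i\beta_i=2$. If $i$ is not visible, this is to be read as $s_i=1$ and $\beta_i=0$.
\end{enumerate}
\end{Lemma}
\begin{proof}
(1) We need $s_i^2=1$. The complexes $\T_i\1_\l$ and $\T_i^{-1}\1_\l$ have the same terms, with differentials $d$ and $d'$ running in opposite directions. On the first, $\phi-s_i\phi=dh+hd$ for some $h$ of degree one. Each component of $h$ is a multiple of the corresponding component of $d'$. Multiplying the components of $d$ by the same scalars gives $h'$ with $\phi-s_i\phi=d'h'+h'd'$. So conjugation by $\T_i^{-1}$ also sends $\phi$ to $s_i\phi$.

If $\l_i\in\{0,1\}$, an $i$-null element extends by transport to a matching family on the whole $\a_i$-string. This family commutes with every term of $\T_i$. That proves (2), and shows in (3) that $s_i$ fixes $\ker\p_i$.

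For (3) it remains to find an element negated by $s_i$. Let $i$ be visible and let $c$ be the undotted circle. The bubble slide relation \cite{L} gives $\p_ic\ne0$. The complex $\T_i$ is already defined and invertible over the quotient of $\U(\sl_2)$ by the weights outside the string. There $\End^2(\1_0)$ is spanned by $c$, so $s_ic=\kappa c$ for a scalar $\kappa$. We can compute $\kappa$ in the three-dimensional representation, realized on bimodules over $\k[x,y]$ and $\k[x,y]^{S_2}$. There $c=\pm(x-y)$, and $\T_i\1_0$ is the Rouquier complex, which exchanges $x$ and $y$. So $\kappa=-1$.
\end{proof}

Let $\a$ be any root, and choose $w\in W$ with $w\a=\pm\a_i$. Say that $\phi\in Z_\l$ and $\phi'\in Z_{\l+\a}$ \emph{match along $\a$} if $w\phi$ and $w\phi'$ match. Call $\a$ \emph{visible} at $\l$ if $\l\pm\a\in P$, and put $\p_\a=\p_i\circ w$.

\begin{Lemma}\label{lem:roots}
\begin{enumerate}
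\item Matching along $\a$ does not depend on $w$, and neither does $\p_\a$ up to a nonzero scalar.
\item For $i\sim j$, elements $\phi(b)$ and $\phi(t)$ match along $\a_i+\a_j$ if and only if $\phi(b)-\phi(t)=s\rho$ on both paths, for some scalar $s$.
\item Let $\beta\ne\pm\a$. If both are visible at $\l$, then $\p_\a$ and $\p_\beta$ are independent. If $\beta$ is visible at $\l$ and at $\l+\a$, then the values of $\p_\beta$ on elements matching along $\a$ differ by a fixed nonzero factor.
\end{enumerate}
\end{Lemma}
\begin{proof}
An element of $W$ sending $\a_i$ to a simple root is a product of elementary moves: $s_l$ with $l\not\sim i$, $l\ne i$, which fixes $\a_i$, and $s_is_l$ with $l\sim i$, which sends $\a_i$ to $\a_l$. (If $w\a_l<0$, split off the part of $w$ in $\la s_i,s_l\ra$ and use induction on length.) These moves and $s_i$ preserve matching, by the facts quoted above. By Lemma \ref{lem:descend}, $\ker\p_i$ consists of the elements that match something along an $i$-edge. This proves (1).

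In (2), matching means that $\phi(b)-\phi(t)$ is null-homotopic on the cone of the crossing. A homotopy is a multiple of the opposite crossing.

For (3), change the sign of $\beta$ so that $\la\a,\beta\ra\le0$. Then $(\a,\beta)$ is conjugate to a pair of simple roots, and we apply \eqref{eq:indep} and Lemma \ref{lem:cross}(1).
\end{proof}

\section{Step \#5 -- Higher rank}

Assume $|I|\ge3$. We construct linear maps $\theta_\l:Y_\k\to Z_\l$, for $\l\in P$, with three properties.
\begin{itemize}
\item[(G1)] $w\,\theta_\l(h)=\theta_{w\l}(wh)$ for all $w\in W$.
\item[(G2)] If $\a$ is visible at $\l$, then $\p_\a\circ\theta_\l$ is a nonzero multiple of $\la\a,\cdot\ra$.
\item[(G3)] If $\l,\l+\a\in P$ and $h\perp\a$, then $\theta_\l(h)$ and $\theta_{\l+\a}(h)$ match along $\a$.
\end{itemize}

This will prove Theorem \ref{thm:main}. Indeed, let $\omega_i\in Y_\k$ be the fundamental weights and put $\theta_i(\l)=\theta_\l(\omega_i)$. Then (G2) gives (R), and (G3) for simple roots gives (C). As $\omega_i-\omega_j\perp\a_i+\a_j$, property (G3) and Lemma \ref{lem:roots}(2) give (Q). Now apply Corollary \ref{cor:N} and Proposition \ref{prop:KLR}.

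We add the orbits $W\Lambda$, with $\Lambda$ dominant, in order of increasing norm. Call a root $\a$ \emph{strict} if $\la\Lambda,\a\ra\ge2$. For strict $\a$ the weight $\Lambda-\a$ has smaller norm, and $\theta_{\Lambda-\a}(\a^\perp)$ is killed by $\p_\a$. So transport along $\a$ defines a linear map
$$\theta^\a:\a^\perp\to Z_\Lambda.$$
It suffices to find $\theta_\Lambda$ which extends every $\theta^\a$, is equivariant for the stabilizer $W_\Lambda$, and satisfies (G2). We then define $\theta$ on the orbit by (G1). For $\la\Lambda,\a\ra=1$, property (G3) between $\Lambda-\a$ and $\Lambda$ follows from (G1), (G2) and Lemma \ref{lem:W}(2).

Let $\a$ be strict, and let $\beta\ne\pm\a$ be visible at $\Lambda$. Since $\la\Lambda\pm\beta,\a\ra\ge1$, the root $\beta$ is also visible at $\Lambda-\a$. Lemma \ref{lem:roots}(3) then gives
\begin{equation}\label{eq:deriv}
\p_\beta\circ\theta^\a=a\,\la\beta,\cdot\ra\ \text{ on }\a^\perp,\quad\text{for some }a\ne0.
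\end{equation}

\subsection{The smallest orbit}

Let $\Lambda$ be minuscule or zero, so that there are no strict roots. Let $L=\{j:\Lambda_j=0\}$, and let $S$ be the set of vertices visible at $\Lambda$.

For $i\in S$ and $j\in L\setminus\{i\}$, the functional $\p_i\circ s_j=\p_i-(\p_i\beta_j)\p_j$ is a multiple of $\p_{s_j\a_i}$. By Lemma \ref{lem:roots}(3), $\p_i\beta_j\ne0$ if and only if $i\sim j$. If moreover $i\in L$ and $i\sim j$, then $(s_is_j)^3=1$ forces $(\p_i\beta_j)(\p_j\beta_i)=1$. As $\Gamma$ is a tree, we can rescale the $\p_i$, and inversely the $\beta_i$, so that
$$\p_i\beta_j=\la\a_i,\a_j\ra\qquad(i\in S,\ j\in L).$$

Put $\theta_\Lambda(\a_j)=\beta_j$ for $j\in L$. If there is a vertex $p\notin L$, use \eqref{eq:indep} to choose $\theta_\Lambda(\a_p)$ with derivatives $\la\a_i,\a_p\ra$ for $i\in S$. Then (G2) holds for simple roots, and $\theta_\Lambda$ is equivariant by Lemma \ref{lem:W}(3). Every root is $W_\Lambda$-conjugate to a simple root or its negative. So (G2) holds for all roots.

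\subsection{The orbit of roots}

Let $\Lambda=\a$ be the highest root. Then $\a$ is the only strict root, and $\theta^\a$ is equivariant. For each $i$ visible at $\Lambda$, let $a_i$ be the constant in \eqref{eq:deriv} for $\beta=\a_i$. Extend $\theta^\a$ by choosing $\theta_\Lambda(\a)$ with derivatives $a_i\la\a_i,\a\ra$. This element is fixed by $W_\Lambda$, so $\theta_\Lambda$ is equivariant. As before, (G2) follows for all roots other than $\pm\a$.

Suppose $\a$ itself is visible, so that $2\a\in P$. The functional $\p_\a\circ\theta_\Lambda$ kills $\a^\perp$, and we must show that it is nonzero. Take a root $\gamma$ with $\la\a,\gamma\ra=-1$, and take $h\perp\gamma$ with $\la\a,h\ra\ne0$. By the cases of (G2) already proved, $\theta_\a(h)$ matches $\theta_{\a+\gamma}(h)$ along $\gamma$. Moreover $\a$ is visible at $\a+\gamma$, and $\p_\a\theta_{\a+\gamma}(h)\ne0$. Now apply Lemma \ref{lem:roots}(3).

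\subsection{The other orbits}

Let $\Lambda$ be any other dominant weight in $P$.

\begin{Lemma}\label{lem:strict}
Either the strict roots span a space of dimension at least $3$, or there are exactly two of them, $\a$ and $\a'$, and $\a-\a'$ is a root orthogonal to $\Lambda$.
\end{Lemma}
\begin{proof}
Suppose their span $V$ has dimension at most $2$, and let $\a$ be strict. The roots $\gamma$ with $\la\a,\gamma\ra=1$ span $Y_\k$, so some of them lie outside $V$. For these, neither $\gamma$ nor $\a-\gamma$ is strict. Hence $\la\Lambda,\gamma\ra=1$ and $\la\Lambda,\a\ra=2$.

If all such $\gamma$ lie outside $V$, then $\Lambda=\a$, which we have excluded. So the roots in $V$ form a system of type $A_2$. It is spanned by strict roots, and each of these pairs with $\Lambda$ to $2$. The claim follows.
\end{proof}

\begin{Lemma}\label{lem:glue}
If $\a\ne\beta$ are strict, then $\theta^\a=\theta^\beta$ on $\a^\perp\cap\beta^\perp$.
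\end{Lemma}
\begin{proof}
Let $h\in\a^\perp\cap\beta^\perp$. Write $\phi$ for $\theta(h)$ at weights of smaller norm, and for $\theta^\a(h)$ at $\Lambda$. We must show that $\phi$ matches along $\beta$ at $\Lambda$.

Suppose $\la\a,\beta\ra\le0$. Conjugate so that $\a=\a_k$, $\beta=\a_j$, and $\Lambda$ becomes $t$. Then $\phi$ matches along three edges of the square with top $t$. It matches along the fourth as well, as we see by cancelling $\F_k$ in $\F_k\E_j\cong\E_j\F_k$.

Suppose $\la\a,\beta\ra=1$. Conjugate so that $\a=\a_k$ and $\beta=\a_k+\a_j$. Then $\phi(b)-\phi(t)$ vanishes on the path $\E_k\E_j$, and $\p_k\phi(b)=0$ by (G2). By Lemma \ref{lem:outer}(1) it vanishes on the other path too. Now apply Lemma \ref{lem:roots}(2).
\end{proof}

Choose two strict roots $\a,\a'$. By Lemma \ref{lem:glue} there is a unique linear map $\theta_\Lambda$ extending $\theta^\a$ and $\theta^{\a'}$. If $\gamma$ is strict and outside their span, then
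$$\gamma^\perp=(\gamma^\perp\cap\a^\perp)+(\gamma^\perp\cap\a'^\perp).$$
So $\theta_\Lambda$ extends $\theta^\gamma$. If there is a third strict root inside the span, then by Lemma \ref{lem:strict} such a $\gamma$ exists, and we repeat the argument with the pair $\a,\gamma$. Thus $\theta_\Lambda$ is the unique extension of all the $\theta^\a$. In particular it is $W_\Lambda$-equivariant.

It remains to check (G2). Let $\beta$ be visible, and identify $f=\p_\beta\circ\theta_\Lambda$ with a vector in $Y_\k$. By \eqref{eq:deriv}, $f\in\k^\times\beta+\k\a$ for every strict $\a\ne\pm\beta$. In particular $f\ne0$. If there are strict $\a,\a'$ such that $\a,\a',\beta$ are independent, it follows that $f\in\k\beta$.

Otherwise we are in the second case of Lemma \ref{lem:strict}, and $\pm\beta$ is $\a$, $\a'$ or $\a-\a'$. If $\pm\beta$ is strict, then $\theta_\Lambda(\beta^\perp)$ was obtained by transport along $\pm\beta$, so $\p_\beta$ kills it. If $\pm\beta=\a-\a'$, then $\theta_\Lambda(\beta^\perp)$ is fixed by $s_\beta\in W_\Lambda$, so $\p_\beta$ kills it by Lemma \ref{lem:W}(3). In both cases $f\in\k\beta$.

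This completes the induction, and with it the proof of Theorem \ref{thm:main}. \qed

\section{Beyond finite type}\label{sec:beyond}

\subsection{Trees}

\begin{Lemma}\label{lem:D4}
If $\Gamma$ contains the diagram $D_4$ and (viii) holds, then $|\l_i|\le1$ for all $\l\in P$ and $i\in I$.
\end{Lemma}
\begin{proof}
The set $P$ is $W$-stable and all simple roots are conjugate. So we may assume $\Gamma=D_4$. Let $\beta_1,\dots,\beta_4$ be the three outer simple roots and the highest root. They are orthogonal, and half their sum is a root. Any two non-proportional roots among the $\pm\beta_a$ are conjugate to a pair of simple roots, so (viii) applies to them. Hence $P$ meets each coset of $\sum\Z\beta_a$ in a box. There are two such cosets, and the parity of any one $\la\l,\beta_a\ra$ tells them apart.

Let $m$ be the largest value of a root on $P$, and suppose $m\ge2$. Write a root attaining this value at $\l$ as a sum of two roots. One of them, $\gamma$, is positive on $\l$, and the value $m-1$ is attained at $\l-\gamma\in P$. By conjugation, each $\beta_a$ takes both values $m$ and $m-1$ on $P$.

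So the eight coordinates of the top corners of the two boxes add up to $4(2m-1)$. At each corner the coordinates add up to at most $2m$. This gives $m\le1$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:other}(1)]
A tree is either of type $A$, which is covered by Theorem \ref{thm:main}, or contains $D_4$. In the second case Lemma \ref{lem:D4} shows that $\E_i\E_i=0$. For $i\sim j$ it also shows that $\E_i\E_j\E_i=0$ and that no square is full. Take $X_i=0$, and take $T_{ij}=0$ for $i=j$ or $i\sim j$. For the other pairs choose mutually inverse isomorphisms $T_{ij},T_{ji}$.

Only the braid relations for three pairwise non-adjacent vertices remain. Any three vertices span a diagram of finite type, so by Corollary \ref{cor:hom} these hold up to scalars in $\k^\times$. The scalars form a 3-cocycle on the cube complex with vertex set $P$, and rescaling the crossings changes it by a coboundary. We show that each component of this complex is contractible.

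Every edge is a descent at its top, and any two descents at a weight span a square. Hence each finite subset of a component lies in some set $A(\mu)$, consisting of the weights from which $\mu$ can be reached by descents. Let $\l\in A(\mu)$ with $\l\ne\mu$. A descent remains a descent until it is used. So the lower neighbours of $\l$ in $A(\mu)$ are given by the descents that occur in $\l-\mu$, and they span a cube in $A(\mu)$. Thus $A(\mu)$ collapses onto $\mu$. The component is a directed union of contractible complexes.
\end{proof}

\subsection{Cycles}

Let $I=\Z/N$ with $N\ge3$. The bimodules below are of the kind used by Mackaay and Thiel \cite{MT}, who let a deformation of $\U$ act on them. We show that the deformation cannot be undone.

Let $S=\k[x,y,z]$ with generators of degree two. Let $\sigma$ exchange $x$ and $y$, and let $\sigma'$ exchange $x+z$ and $y$. Both fix $z$. The nonzero weights are indexed by the pairs $(a,c)\in\Z^2$ with $c\le a\le c+N$. Increasing $a$ by one adds $\a_a$, and increasing $c$ by one adds $\a_c$. The number $\l_i$ counts the entries congruent to $i+1$, minus those congruent to $i$.

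Attach to $(a,c)$ the ring $S^\sigma$ if $a=c$, the ring $S^{\sigma'}$ if $a=c+N$, and $S$ otherwise. The 1-morphisms are the finitely generated graded bimodules. On each edge, $\E_i$ and $\F_i$ are the bimodule $S$, shifted by one when the target is a ring of invariants.

The strings with three weights are
$$(c,c)\to(c+1,c)\to(c+1,c+1),\qquad (c+N,c)\to(c+N,c+1)\to(c+N+1,c+1).$$
They carry the usual $\sl_2$ action attached to $\sigma$ or $\sigma'$. On all other edges $\E_i$ and $\F_i$ are the identity bimodule. This gives (i)--(iii) and (vi). Two distinct edges which both point up, or both point down, from a weight span a full square whose top and bottom rings are $S$. This gives (iv) and (viii).

At most one vertex $i$ is visible at each weight, and $\theta\mapsto\la\theta,\a_i\ra x$ satisfies both versions of (v). The $(\a_i+\a_j)$-strings are finite because $|\l_i|\le2$. For $N\ge5$ condition (vii) is empty.

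\begin{proof}[Proof of Theorem \ref{thm:other}(2)]
Suppose some $R_Q$ acts on this example. Each dot is multiplication by a linear form in $x,y,z$.

The crossings on a full square are nonzero. For non-adjacent colours this is the quadratic relation. For adjacent colours it follows from the braid relation for $iji$, in which the other term vanishes. One path of the square is the identity bimodule $S$, and the other is free over $S$ on each side. So the dots on opposite sides of the square are equal. Thus all edges from $a$ to $a+1$ in the first entry carry one form $\xi_a$, and all edges from $c$ to $c+1$ in the second entry carry one form $\eta_c$.

The path $(a,a)\to(a+1,a)\to(a+2,a)$ is not part of a full square. Its double crossing vanishes, so $\xi_{a+1}$ is a nonzero multiple of $\xi_a$.

On a string with three weights, $T_{ii}$ is a multiple of the divided difference operator. So the nilHecke relations give
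$$\xi_c=\sigma\eta_c,\qquad \xi_{c+N}=\sigma'\eta_c,\qquad\sigma\eta_c\ne\eta_c .$$
Hence $\eta_c$ is an eigenvector of $\sigma\sigma'$, which sends $x\mapsto x-z$ and $y\mapsto y+z$. Its eigenvectors lie in the span of $x+y$ and $z$, and these are fixed by $\sigma$. This is a contradiction.
\end{proof}

In this example $z$ is transient, and the obstruction disappears modulo $z$.

\appendix

\section{Spaces of morphisms}

Let $\Gamma$ be of finite type. This appendix uses only the axioms and Lemma \ref{lem:cancel}(1),(2). Instead of computing each $\Hom$ space separately, we compare $\K$ with $\U=\U_Q(\g)$.

\begin{Proposition}\label{prop:hom}
Let $\A,\B$ be products of the $\E_i$, the $\F_i$, and divided powers which exist in $\K$. Suppose $\Hom^d_{\U}(\A,\B)=0$ for $d<d_0$. Then the same holds in $\K$, and
$$\dim\Hom^{d_0}_\K(\A,\B)\le\dim\Hom^{d_0}_{\U}(\A,\B).$$
\end{Proposition}
\begin{proof}
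Let $\mathbf S$ be the $\mathbb Q(q)$-algebra generated by $E_i$, $F_i$ and idempotents $1_\l$ for $\l\in P$, subject to the weight and commutator relations. The Serre relations hold in $\mathbf S$. Indeed, for the locally finite adjoint action of $U_q(\sl_2)$, a Serre element is a lowest weight vector of positive weight. So $\mathbf S$ is a generalized $q$-Schur algebra \cite{D}. It is split semisimple, with simple modules $V(\Lambda)$ for the dominant $\Lambda\in P$.

For a word $\A$ from $\l$ to $\l$ put $\chi_\l(\A)=\sum_d\dim\Hom^d(\1_\l,\A)q^d$. By (ii), the series $q^{\la\l,\l\ra}\chi_\l(\A)$ is unchanged by cyclic rotation of $\A$. Use (iii) and (iv) to move the $\E$'s to the right, and then rotate. This shortens the word or raises the weight. Hence $\chi_\l(\A)$ is a finite $\Z[q^{\pm1}]$-combination of the series $z_\nu=\chi_\nu(\1_\nu)$, and so is a Laurent series. After removing a common power of $q$, we obtain a trace $\tau_\K$ on $\mathbf S$ with values in $\mathbb Q((q))$. A trace on $\mathbf S$ is determined by its values on $1_\nu$ for dominant $\nu$. By adjunction, the graded dimension $h_\K(\A,\B)$ of $\bigoplus_d\Hom^d(\A,\B)$ depends linearly on $\tau_\K$.

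Let $\U_P$ be the quotient of $\U$ by the weights outside $P$. Let $\U_\Lambda$ be its quotient by the weights not occurring in $V(\Lambda)$. These satisfy (i)--(iv) by \cite{KL}. The identity of every remaining weight is nonzero, because $\U_\Lambda$ acts on the cyclotomic categorification of $V(\Lambda)$ \cite{KK,W}.

For $\U_\Lambda$ and dominant $\nu$, the series $z_\nu$ lies in $1+q\Z[[q]]$ if $\nu\le\Lambda$, and is zero otherwise. For both $\K$ and $\U_P$, every $z_\nu$ with $\nu\in P$ lies in $1+q\Z[[q]]$. By triangularity,
$$\tau_\K-\tau_{\U_P}=\sum_\Lambda a_\Lambda\tau_{\U_\Lambda}\qquad\text{with }a_\Lambda\in q\Z[[q]].$$
Each $h_{\U_\Lambda}(\A,\B)$ lies in $q^{d_0}\Z[[q]]$. So $h_\K(\A,\B)\equiv h_{\U_P}(\A,\B)$ modulo $q^{d_0+1}$.
\end{proof}

\begin{Corollary}\label{cor:hom}
\begin{enumerate}
\item Between two words in the $\E_i$ there are no maps in degree below the least degree of a permutation diagram joining them. In that degree, the dimension is at most the number of permutations attaining it.
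\item Between consecutive terms of a Rickard complex there are no maps of degree less than one, and the maps of degree one form a space of dimension at most one.
\item If $i\not\sim j$ then $\E_i\E_j\cong\E_j\E_i$. If $i\sim j$ then $\E_i\E_j\E_i\cong\E_j\E_i^{(2)}\oplus\E_i^{(2)}\E_j$.
\end{enumerate}
\end{Corollary}
\begin{proof}
Statements (1) and (2) hold in $\U$, by the spanning sets of \cite[Section 3.2]{KL} and by \cite[Proposition 9.8]{L}. So they hold in $\K$ by Proposition \ref{prop:hom}.

For (3), summands of words have endomorphism algebras that are bounded below in degree. Their split Grothendieck groups are therefore free over $\Z[q^{\pm1}]$. After extension of scalars these groups are $\mathbf S$-modules, so the Serre relations hold in them. The Krull--Schmidt property turns the relations into isomorphisms.
\end{proof}

\end{document}
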